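\documentclass{amsart}

\usepackage{amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{ytableau}
\ytableausetup{aligntableaux=center,boxsize=1.15em}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\Hequiv}{\equiv_H}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\JSE}{J^\searrow}
\newcommand{\la}{\lambda}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tl}{\triangleleft}
\newcommand{\word}{\mathrm{word}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

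\title{Grothendieck-to-Lascoux expansions via column operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansion of Grothendieck polynomials into
Lascoux polynomials that was conjectured by Reiner and Yong and proved by
Shimozono and Yu. To each column we attach an operator which sends a Lascoux
polynomial to a Lascoux polynomial or to zero. The Fomin-Kirillov generating
function satisfies a recursion in these operators, and the recursion builds
the increasing tableaux of the expansion together with their left keys. The
proof uses no insertion algorithm and no tableau formula for Lascoux
polynomials. We also obtain the decreasing and flagged forms of the expansion.
\end{abstract}

\maketitle

\section{Introduction}

Reiner and Yong \cite{ReY} conjectured that the Grothendieck polynomial
$\fG_w$ \cite{LS:Groth} is a sum of Lascoux polynomials $\fL_\alpha$
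\cite{Las}, with one term for each increasing tableau whose word is a Hecke
word for $w^{-1}$. Shimozono and Yu \cite{SY} proved this, along with a
companion formula in terms of decreasing tableaux. We give a new proof of both
formulas (Theorems \ref{T:increasing} and \ref{T:decreasing}). It rests on a
recursion for Grothendieck polynomials (Proposition \ref{P:recursion}) which
corresponds to removing the first column of a tableau.

\subsection{Earlier expansions and proofs}
The Grothendieck-to-Lascoux expansion generalizes the expansion of Schubert
polynomials into Demazure characters \cite{LS:Schub,RS}. It refines the
expansion of stable Grothendieck polynomials in \cite{BKSTY}.

We know of two earlier proofs. Shimozono and Yu apply the Hecke insertion of
\cite{BKSTY} to the compatible pairs that index the monomials of $\fG_w$. They
find the image by following the keys of both output tableaux through each
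insertion. They then sum over recording tableaux by a set-valued tableau
formula for $\fL_\alpha$, which they prove and which is implicit in
\cite{BSW}. Orelowitz and Yu \cite{OY} follow the same plan with the row
insertion of \cite{HSY}.

Our proof has no recording tableaux, so these bijections and the set-valued
formula are neither used nor reproved. Beyond standard properties of divided
differences, Theorem \ref{T:increasing} needs only the classical Theorem
\ref{T:FK} of Fomin and Kirillov. Theorem \ref{T:decreasing} also needs the
basic invariants of $K$-theoretic jeu-de-taquin (Theorem \ref{T:invariants}).

Several ingredients have precedents. Alternating Demazure operators with
multiplication by $x_1\dotsm x_k$ is the method of Magyar's formula for
Schubert polynomials \cite{Mag} and of its $K$-theoretic version \cite{MSS}.
The operators that set a variable to zero are those of Bergeron and Sottile
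\cite{BeSo}; Nadeau, Spink and Tewari \cite{NST} use them to derive positive
expansions from divided differences. Lemma \ref{L:lower} is a form of the
known action of $\pi_i$ on flagged Grothendieck polynomials \cite{LLS}. The
two statements about jeu-de-taquin, Propositions \ref{P:left key} and
\ref{P:flat}, come from \cite{OY} and \cite{SY} respectively, and we prove
them in full. We have not found Proposition \ref{P:recursion} in the
literature.

\subsection{Grothendieck and Lascoux polynomials}
Fix $n\ge1$ and write $[n]=\{1,\dotsc,n\}$. The transposition $s_i\in S_n$
acts on $R=\Z[\beta][x_1,\dotsc,x_n]$ by exchanging $x_i$ and $x_{i+1}$. Put
\begin{equation}\label{E:pi}
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\pi_i f=\partial_i\bigl(x_i(1+\beta x_{i+1})f\bigr).
\end{equation}
The $\pi_i$ are idempotent and obey the braid relations, so $\pi_\sigma$ is
defined for $\sigma\in S_n$. The image of $\pi_i$ consists of $s_i$-invariant
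polynomials, $\pi_i$ commutes with multiplication by such polynomials, and
$\pi_i1=1$.

For $w\in S_n$ and a composition $\alpha\in\Z_{\ge0}^n$ define
\begin{align*}
\fG_w&=\begin{cases}
x_1^{n-1}x_2^{n-2}\dotsm x_{n-1}&\text{if $w$ is the longest element,}\\
\partial_i\bigl((1+\beta x_{i+1})\fG_{ws_i}\bigr)&\text{if $ws_i>w$,}
\end{cases}\\
\fL_\alpha&=\begin{cases}
x^\alpha&\text{if $\alpha$ is weakly decreasing,}\\
\pi_i\fL_{s_i\alpha}&\text{if $\alpha_i<\alpha_{i+1}$.}
\end{cases}
\end{align*}
Neither changes when $n$ is increased. We suppress $\beta$ from the notation.

A \emph{key} is a sequence $K=(K_1\supseteq K_2\supseteq\dotsm)$ of subsets of
$[n]$, almost all empty, called its columns. Keys correspond to compositions
by $K_j=\{i\mid\alpha_i\ge j\}$. We write $\alpha=\wt(K)$ and
$\fL_K=\fL_{\wt(K)}$.

\subsection{Fomin-Kirillov generating function}
Let $\Hequiv$ be the congruence on words of positive integers generated by
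$aa\Hequiv a$, by $a(a+1)a\Hequiv(a+1)a(a+1)$, and by $ab\Hequiv ba$ for
$|a-b|\ge2$. A \emph{Hecke word} for $w$ is a word congruent to a reduced word
for $w$. Its reverse is a Hecke word for $w^{-1}$.

Let $H$ be the $R$-algebra generated by $u_1,\dotsc,u_{n-1}$ subject to the
braid relations and $u_a^2=\beta u_a$. It is a free $R$-module with the usual
basis $\{u_w\mid w\in S_n\}$, and a Hecke word $a_1\dotsm a_l$ for $w$
satisfies
\begin{equation}\label{E:Hecke product}
u_{a_1}\dotsm u_{a_l}=\beta^{l-\ell(w)}u_w.
\end{equation}
Operators on $R$ act on $H$ through the coefficients. Set $u_a=0$ and
$A_a(x)=1$ for $a\ge n$, and put
\[
A_a(x)=(1+xu_{n-1})(1+xu_{n-2})\dotsm(1+xu_a)\qquad\text{for $a<n$.}
\]

\begin{thm}[\cite{FK}]\label{T:FK}
We have $A_a(x)A_a(y)=A_a(y)A_a(x)$ for all $a$, and
\[
\bG:=A_1(x_1)A_2(x_2)\dotsm A_n(x_n)=\sum_{w\in S_n}\fG_w\,u_w.
\]
\end{thm}

\subsection{$\fG_w$ to $\fL_\alpha$ via increasing and decreasing tableaux}
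Let $\Inc_\la$ (resp.\ $\Dec_\la$) be the set of fillings of the partition
$\la$ by positive integers that strictly increase (resp.\ decrease) along rows
and down columns. The word $\word(P)$ of a tableau lists its columns from left
to right, each read upward. Let $\Inc_\la^w$ and $\Dec_\la^w$ consist of the
tableaux whose word is a Hecke word for $w$. The left key $K_-$ of an
increasing tableau and the right key $K_+$ of a decreasing tableau are
recalled in \S\ref{SS:keys}.

Our first theorem is the Reiner-Yong conjecture. The second is the
Grothendieck-to-Lascoux expansion in the form of the second main theorem of
\cite{SY}.\footnote{We include the power of $\beta$ as in \cite{ReY}. It is
omitted from the displayed formulas in the 2021 preprint of \cite{SY}.}

\begin{thm}\label{T:increasing}
For every $w\in S_n$,
\[
\fG_w=\sum_\la\beta^{|\la|-\ell(w)}\sum_{P\in\Inc_\la^{w^{-1}}}\fL_{K_-(P)}.
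\]
\end{thm}

\begin{thm}\label{T:decreasing}
For every $w\in S_n$,
\[
\fG_w=\sum_\la\beta^{|\la|-\ell(w)}\sum_{P\in\Dec_\la^{w}}\fL_{K_+(P)}.
\]
\end{thm}

\subsection{Column operators}
For $V=\{v_1<\dotsm<v_k\}\subseteq[n]$ let $\rho_V$ be the substitution that
sends $x_{v_i}$ to $x_i$ for $1\le i\le k$ and every $x_v$ with $v\notin V$ to
$0$. Put $N_j=\pi_j\pi_{j+1}\dotsm\pi_{n-1}$.

\begin{defn}
For $C=\{c_1<\dotsm<c_k\}\subseteq[n-1]$ put $u_C=u_{c_1}\dotsm u_{c_k}$ and
\[
N_C=\prod_{a\in[n-1]\setminus C}N_{1+|C\cap[a]|},
\]
with $a$ increasing from left to right. The \emph{column operator} of $C$ is
\[
\Phi_Cf=N_C\bigl(x_1\dotsm x_k\,\rho_{C+1}f\bigr),
\qquad\text{where $C+1=\{c_1+1,\dotsc,c_k+1\}$.}
\]
\end{defn}

The following recursion is proved in \S\ref{S:recursion}.

\begin{prop}\label{P:recursion}
$\displaystyle \bG=1+\sum_{\emptyset\ne C\subseteq[n-1]}\Phi_C(\bG)\,u_C$.
\end{prop}

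Let $C$ and $D$ be finite sets of integers. Let the elements of $D$, largest
first, each pick the largest strictly smaller element of $C$ not yet picked,
if there is one. As in \cite{OY}, write $C\tl D$ for the set of picked
elements, and evaluate iterated products from the right. The next two results
are proved in \S\ref{S:Lascoux} and \S\ref{S:left key}.

\begin{prop}\label{P:column}
Let $K$ be a key and $C\subseteq[n-1]$. If $|C\tl K_1|<|K_1|$ then
$\Phi_C\fL_K=0$. Otherwise $K'=(C,\,C\tl K_1,\,C\tl K_2,\dotsc)$ is a key and
$\Phi_C\fL_K=\fL_{K'}$.
\end{prop}

\begin{prop}\label{P:left key}
If $P\in\Inc_\la$ has columns $C_1,\dotsc,C_m$, then
$K_-(P)_j=C_1\tl C_2\tl\dotsm\tl C_j$ for $1\le j\le m$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:increasing}]
Let $P$ be an increasing tableau of partition shape with entries in $[n-1]$,
possibly empty. Its first column $D$ equals $K_-(P)_1$. For nonempty
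$C\subseteq[n-1]$, let $CP$ be the filling obtained by placing the column $C$
to the left of $P$. It is an increasing tableau of partition shape exactly
when $|C\tl D|=|D|$; see \S\ref{SS:greedy}. By Propositions \ref{P:column} and
\ref{P:left key},
\[
\Phi_C\fL_{K_-(P)}=\begin{cases}
\fL_{K_-(CP)}&\text{if $CP$ is such a tableau,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $u_P$ be the product of the $u_a$ along the reverse of $\word(P)$, so that
$u_{CP}=u_Pu_C$. It follows that the finite sum
$\mathbf F=\sum_P\fL_{K_-(P)}u_P$ satisfies the recursion of Proposition
\ref{P:recursion}. Hence
\[
\bG-\mathbf F=\sum_{C\ne\emptyset}\Phi_C(\bG-\mathbf F)\,u_C.
\]
Neither $\pi_i$ nor $\rho_V$ lowers the degree in $x$ of any term, so $\Phi_C$
raises it by at least $|C|$. Thus $\bG-\mathbf F$ has no term of lowest
degree, and $\bG=\mathbf F$. Now take the coefficient of $u_w$, using
\eqref{E:Hecke product}.
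\end{proof}

\begin{ex}\label{X:main}
The tableau $P=\ytableaushort{124,34}$ contributes to $\fG_{31524}$. Reading
its columns from the right gives
\[
1\xrightarrow{\ \Phi_{\{4\}}\ }\fL_{(0,0,0,1,0)}
\xrightarrow{\ \Phi_{\{2,4\}}\ }\fL_{(0,2,0,1,0)}
\xrightarrow{\ \Phi_{\{1,3\}}\ }\fL_{(3,0,2,0,0)}.
\]
\end{ex}

\subsection{Connecting with decreasing tableaux}
In \S\ref{S:decreasing} we prove the following.

\begin{prop}\label{P:flat}
There is a bijection $P\mapsto P^\flat$ from $\Inc_\la$ to $\Dec_\la$ such
that $\word(P^\flat)\Hequiv\rev(\word(P))$ and $K_+(P^\flat)=K_-(P)$. Here
$\rev$ reverses a word.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:decreasing}]
This bijection takes $\Inc_\la^{w^{-1}}$ onto $\Dec_\la^w$. Apply it to each
term of Theorem \ref{T:increasing}.
\end{proof}

\subsection{Flagged Grothendieck polynomials}
Let $s_i\circ\alpha$ be $\alpha$ with its parts in positions $i$ and $i+1$
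sorted into weakly increasing order. Define $\sigma\circ\alpha$ by composing
these maps along a reduced word for $\sigma$. The flagged Grothendieck
polynomials of \cite{LLS,SY} have the form $\pi_\sigma\fG_w$. Their expansion
follows from Theorem \ref{T:decreasing} and Lemma \ref{L:basic}(1).

\begin{cor}
For $\sigma,w\in S_n$,
\[
\pi_\sigma\fG_w=\sum_\la\beta^{|\la|-\ell(w)}
\sum_{P\in\Dec_\la^w}\fL_{\sigma\circ\wt(K_+(P))}.
\]
\end{cor}

\section{Background}

\subsection{Greedy subsets}\label{SS:greedy}
For finite sets of integers, write $J\le D$ if there is an injection
$\phi\colon J\to D$ with $a\le\phi(a)$ for all $a\in J$. Equivalently,
$|J|\le|D|$ and the $i$-th largest element of $J$ is at most the $i$-th
largest element of $D$ for all $i\le|J|$. This is a partial order.

Given a finite set $V$, let the elements of $D$, largest first, each pick the
largest weakly smaller element of $V$ not yet picked, if there is one. Call
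the set of picks $\fl DV$. The picks decrease, and by induction on $i$, the
$i$-th pick is at least the $i$-th largest element of any $J\subseteq V$ with
$J\le D$. So $\fl DV$ is the largest subset of $V$ that is $\le D$. Therefore
\begin{equation}\label{E:transitive}
\fl{\fl DV}{W}=\fl DW\qquad\text{for $W\subseteq V$.}
\end{equation}

We have $(C\tl D)+1=\fl D{C+1}$, so $C\tl D$ is the largest $J\subseteq C$
with $J+1\le D$. In particular $|C\tl D|=|D|$ if and only if some subset of
$C$ of size $|D|$ is entrywise less than $D$. If so, the $|D|$ smallest
elements of $C$ form such a subset. This is the condition for $C$ and $D$ to
be consecutive columns of an increasing tableau of partition shape.

\subsection{$K$-theoretic jeu-de-taquin (Kjdt)}\label{SS:Kjdt}
We draw skew shapes in English notation. For a tableau $T$, the subtableau in
columns $1,\dotsc,j$ is $T_{\le j}$, and $T_{\ge j}$ is defined likewise.
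Rotation by $180$ degrees is denoted by $*$.

Consider an increasing skew tableau over a totally ordered alphabet, and two
consecutive letters $a<b$. The \emph{switch} of Thomas and Yong \cite{TY}
simultaneously changes to $b$ each $a$ adjacent to a $b$, and changes to $a$
each $b$ adjacent to an $a$. The result is increasing for the order in which
$a$ and $b$ trade places. Switching again restores the original tableau.

To perform a \emph{slide} on an increasing skew tableau of integers, put the
letter $\bullet$ into some outer corners (boxes addable to the outer shape)
and regard it as the largest letter. Switch $\bullet$ with each integer in
decreasing order. Then erase the bullets; we say their final boxes are
\emph{vacated}. Three facts are immediate.
\begin{enumerate}
\item[(S1)] A slide can be undone if the vacated boxes are known.
\item[(S2)] Bullets move only up and to the left, so every box that holds a
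bullet during a slide lies weakly southeast of a vacated box.
\item[(S3)] A slide of $T$ induces a slide of the subtableau of entries
$\le t$, and of the subtableau of entries $\ge t$.
\end{enumerate}

The next theorem is used only in \S\ref{S:decreasing}. The sources state it
for row words, which are $K$-Knuth equivalent to our column words
\cite[\S5]{BS}.

\begin{thm}[{\cite[Theorem 6.1]{TY}, \cite[\S6]{BS}}]\label{T:invariants}
A slide of $T$ preserves the $\Hequiv$-class of $\word(T)$. It also preserves
the length of the longest strictly increasing subsequence of $\word(T)$, and
that of the longest strictly decreasing subsequence.
\end{thm}

\subsection{Left and right keys}\label{SS:keys}
Place $P\in\Inc_\la$ in the smallest rectangle containing it. Slide into the
other boxes of the rectangle one at a time, taking the columns from left to
right and each column from the top. The result is the
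\emph{anti-rectification} $\JSE(P)$, whose rows all end at the right edge of
the rectangle. The \emph{left key} \cite{ReY} is defined by letting $K_-(P)_j$
be the set of entries in the first column of $\JSE(P_{\le j})$, for
$1\le j\le\la_1$.

\begin{ex}\label{X:slide}
For the tableau $P$ of Example \ref{X:main} a single slide is needed:
\[
\ytableaushort{124,34\bullet}\to
\ytableaushort{12\bullet,3\bullet4}\to
\ytableaushort{12\bullet,\bullet34}\to
\ytableaushort{1\bullet2,\bullet34}\to
\ytableaushort{\bullet12,134}\,.
\]
Thus $K_-(P)=(\{1,3\},\{1,3\},\{1\})$.
\end{ex}

The \emph{right key} \cite{SY} of $P\in\Dec_\la$ is defined as follows. Start
with the empty set and read $\word(P_{\ge j})$. Each letter replaces the
smallest element of the set that is at least as large, or joins the set if
there is none. The final set is $K_+(P)_j$. By induction on the number of
letters read, the $i$-th smallest element of the set is the least possible
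last letter of a strictly increasing subsequence of length $i$. Hence
\begin{equation}\label{E:right key}
|K_+(P)_j\cap[t]|=
\begin{array}{l}
\text{the length of the longest strictly increasing}\\
\text{subsequence of $\word(P_{\ge j})$ with letters $\le t$.}
\end{array}
\end{equation}

\section{Column recursion for Grothendieck polynomials}\label{S:recursion}

In this section we prove Proposition \ref{P:recursion}. It comes from one
identity in two variables.

\begin{lem}\label{L:lower}
$\pi_i\bigl(A_a(x_i)A_{a+1}(x_{i+1})\bigr)=A_a(x_i)A_a(x_{i+1})$.
\end{lem}

\begin{proof}
Write $x=x_i$, $y=x_{i+1}$ and $E=A_a(x)A_a(y)$. We have
$A_a(y)=A_{a+1}(y)(1+yu_a)$ and $(1+yu_a)(1+\beta y-yu_a)=1+\beta y$.
Therefore
\[
x(1+\beta y)A_a(x)A_{a+1}(y)=E\cdot\bigl(x+xy(\beta-u_a)\bigr).
\]
By Theorem \ref{T:FK}, $E$ is symmetric in $x$ and $y$. Since $\partial_ix=1$
and $\partial_i(xy)=0$, applying $\partial_i$ gives $E$.
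\end{proof}

\begin{proof}[Proof of Proposition \ref{P:recursion}]
For $1\le j\le a\le n$ put
\begin{align*}
G_{a,j}&=A_a(x_j)A_{a+1}(x_{j+1})\dotsm A_{a+n-j}(x_n),\\
B_a(x)&=A_a(x)-A_{a+1}(x)=xA_{a+1}(x)u_a.
\end{align*}
Then $G_{1,1}=\bG$ and $G_{n,j}=1$. Let $a<n$, and apply
$\pi_{n-1},\pi_{n-2},\dotsc,\pi_j$ to $G_{a+1,j}$ in this order. By Lemma
\ref{L:lower}, $\pi_i$ lowers the subscript of the factor in $x_{i+1}$ by one
and leaves the other factors alone. So
$N_jG_{a+1,j}=A_{a+1}(x_j)G_{a+1,j+1}$. Since
$G_{a,j}=A_a(x_j)G_{a+1,j+1}$, we get
\begin{equation}\label{E:step}
G_{a,j}=B_a(x_j)\,G_{a+1,j+1}+N_jG_{a+1,j}.
\end{equation}

Expand $G_{1,1}$ by using \eqref{E:step} for $a=1,\dotsc,n-1$. Index each
resulting term by the set $C=\{c_1<\dotsm<c_k\}$ of those $a$ for which the
first summand was chosen. The step $a=c_i$ contributes $B_{c_i}(x_i)$. A step
$a\notin C$ contributes $N_j$ with $j=1+|C\cap[a]|$. This operator commutes
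with left multiplication by the earlier factors $B_{c_i}(x_i)$, since these
have $i<j$. Hence
\[
\bG=\sum_{C\subseteq[n-1]}N_C\bigl(B_{c_1}(x_1)\dotsm B_{c_k}(x_k)\bigr).
\]
For $i<l$, the generator $u_{c_i}$ commutes with $A_{c_l+1}(x_l)$ because
$c_l+1\ge c_i+2$. Using $A_a(0)=1$ we find
\begin{align*}
B_{c_1}(x_1)\dotsm B_{c_k}(x_k)
&=x_1\dotsm x_k\,A_{c_1+1}(x_1)\dotsm A_{c_k+1}(x_k)\,u_C\\
&=x_1\dotsm x_k\,\rho_{C+1}(\bG)\,u_C.
\end{align*}
So the term indexed by $C$ is $\Phi_C(\bG)u_C$. For $C=\emptyset$ it is $1$.
\end{proof}

\begin{ex}
For $n=3$ the sets $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$ give
\[
\bG=1+x_1(1+x_1u_2)\,u_1+(x_1+x_2+\beta x_1x_2)\,u_2
+x_1x_2(1+x_1u_2)\,u_1u_2.
\]
\end{ex}

\section{Column operators and Lascoux polynomials}\label{S:Lascoux}

In this section we prove Proposition \ref{P:column} by following a Lascoux
polynomial through the three factors of $\Phi_C$.

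\subsection{Sorting parts and inserting zeros}

\begin{lem}\label{L:basic}
Let $\alpha,\gamma\in\Z_{\ge0}^n$, with $\gamma_i=0$ for $i>k$.
\begin{enumerate}
\item $\pi_i\fL_\alpha=\fL_{s_i\circ\alpha}$.
\item $\fL_\gamma$ involves only $x_1,\dotsc,x_k$, and
$x_1\dotsm x_k\fL_\gamma=\fL_{(\gamma_1+1,\dotsc,\gamma_k+1,0,\dotsc,0)}$.
\item If $\alpha_1>0$ then $x_1$ divides $\fL_\alpha$.
\item If $\alpha_n=0$ then
$N_j\fL_\alpha=
\fL_{(\alpha_1,\dotsc,\alpha_{j-1},0,\alpha_j,\dotsc,\alpha_{n-1})}$.
\item If $C=\{c_1<\dotsm<c_k\}\subseteq[n-1]$ then $N_C\fL_\gamma$ is the
Lascoux polynomial whose index has $\gamma_i$ in position $c_i$ for
$1\le i\le k$, and zeros elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\alpha_i>\alpha_{i+1}$ this is the definition. For a partition $\la$
we have $\fL_{\sigma\la}=\pi_\sigma x^\la$ for every $\sigma$, because $\pi_j$
fixes $x^\la$ when $s_j$ fixes $\la$. If $\alpha_i\le\alpha_{i+1}$, we can
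write $\alpha=\sigma\la$ with $s_i\sigma<\sigma$. Then $\fL_\alpha$ lies in
the image of the idempotent $\pi_i$.

(2) The recursion for $\fL_\gamma$ uses only $\pi_1,\dotsc,\pi_{k-1}$, and
these commute with $x_1\dotsm x_k$.

(3) We show, by induction along the recursion, that $x_1\dotsm x_l$ divides
$\fL_\alpha$ whenever $\alpha_1,\dotsc,\alpha_l>0$. This is clear for
partitions. We may take $l$ maximal, so that $\alpha_i<\alpha_{i+1}$ forces
$i\ne l$. Then $\pi_i$ commutes with $x_1\dotsm x_l$, and the first $l$ parts
of $s_i\alpha$ are positive.

(4) By (1), $N_j$ carries the final zero to position $j$.

(5) The $n-1-k$ factors of $N_C$ act in decreasing order of $a$, and the last
part of the index is zero throughout. By (4), the factor for $a$ inserts a
zero right after the first $|C\cap[a]|$ parts of $\gamma$. So one zero is
inserted before $\gamma_i$ for each $a\notin C$ with $a<c_i$, and there are
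$c_i-i$ such $a$.
\end{proof}

\subsection{Setting variables to zero}

\begin{lem}\label{L:restrict}
Let $K$ be a key and $V=\{v_1<\dotsm<v_k\}\subseteq[n]$. If
$|\fl{K_1}V|<|K_1|$ then $\rho_V\fL_K=0$. Otherwise the sets $\fl{K_j}V$ form
a key, and if $\gamma$ is its weight then
$\rho_V\fL_K=\fL_{(\gamma_{v_1},\dotsc,\gamma_{v_k},0,\dotsc,0)}$.
\end{lem}

\begin{proof}
By \eqref{E:transitive} we may remove the variables one at a time, renumbering
after each step. So assume $V=[n]\setminus\{i\}$. Then $\rho_V$ is the
operator
\[
Z_if=f(x_1,\dotsc,x_{i-1},0,x_i,\dotsc,x_{n-1}).
\]
Setting $x_{l+1}=0$ in the formula \eqref{E:pi} for $\pi_l$ gives
$Z_{l+1}\pi_l=Z_{l+1}$. Also $Z_{l+1}\pi_l=Z_l\pi_l$, as $\pi_lf$ is
$s_l$-invariant. Hence
\begin{equation}\label{E:Z}
Z_i=Z_1\pi_1\pi_2\dotsm\pi_{i-1}.
\end{equation}
If $\alpha_1>0$ then $Z_1\fL_\alpha=0$ by Lemma \ref{L:basic}(3). If
$\alpha_1=0$, put $\alpha'=(\alpha_2,\dotsc,\alpha_n,0)$. Parts (4) and (2) of
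that lemma, with \eqref{E:Z}, give
\[
Z_1\fL_\alpha=Z_1N_1\fL_{\alpha'}=Z_n\fL_{\alpha'}=\fL_{\alpha'}.
\]

So $Z_i$ acts on the index $\wt(K)$ in two stages. It sorts the pairs of
positions $(i-1,i),\dotsc,(1,2)$ in turn. It then deletes the first part if
that part is zero, and returns $0$ if not. Each sort acts separately on the
$0/1$ indicator word of every column $K_j$.

If $[i]\subseteq K_1$, the first part stays positive and $Z_i\fL_K=0$. In this
case $|\fl{K_1}V|<|K_1|$, since $V$ has only $i-1$ elements $\le i$.

Otherwise fix $j$ and let $b=\max([i]\setminus K_j)$. The sorts carry the $0$
in position $b$ of the indicator word of $K_j$ to the front, where it is
deleted. What remains is the indicator word, on the ordered set $V$, of $K_j$
if $b=i$ and of $(K_j\setminus\{i\})\cup\{b\}$ if $b<i$. In either case this
set is $\fl{K_j}V$, and it has $|K_j|$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:column}]
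Let $C=\{c_1<\dotsm<c_k\}$ and apply Lemma \ref{L:restrict} with $V=C+1$. If
$|C\tl K_1|<|K_1|$ we get $0$. Otherwise $(C\tl K_1,C\tl K_2,\dotsc)$ is a
key, say of weight $\gamma$, and
$\rho_{C+1}\fL_K=\fL_{(\gamma_{c_1},\dotsc,\gamma_{c_k},0,\dotsc,0)}$. By
Lemma \ref{L:basic}, multiplication by $x_1\dotsm x_k$ adds $1$ to these $k$
parts, and $N_C$ returns them to the positions $c_1,\dotsc,c_k$. The resulting
composition is $\wt(K')$.
\end{proof}

\section{Left key of increasing tableau}\label{S:left key}

In this section we prove Proposition \ref{P:left key}. The formula is due to
Orelowitz and Yu \cite{OY}, and is a strict version of the scanning method of
Willis \cite{Wil}. We obtain it by counting disjoint chains.

Let $T$ be an increasing skew tableau lying in columns $1,\dotsc,m$, possibly
with bullets. Let $C_i$ be the set of integers in column $i$, and put
$D_i=C_i\tl\dotsm\tl C_m$. A \emph{chain} is a sequence $c_1<\dotsm<c_m$ with
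$c_i\in C_i$. Chains are \emph{disjoint} if they differ in every column.

\begin{lem}\label{L:chains}
The maximum number of pairwise disjoint chains with all entries $\ge t$ is
$|D_1\cap[t,\infty)|$.
\end{lem}

\begin{proof}
Each element of $D_i$, for $i<m$, was picked by its own element of $D_{i+1}$.
Following the picks backward gives disjoint chains, one starting at each
element of $D_1$. We call these the \emph{greedy chains}. Conversely, let
$J_i$ be the set of $i$-th entries in any family of disjoint chains. Then
$J_m\le D_m$ and $J_i+1\le J_{i+1}$. By \S\ref{SS:greedy} and descending
induction, $J_i\le D_i$ for all $i$. If $J_1\subseteq[t,\infty)$, it follows
that $|J_1|\le|D_1\cap[t,\infty)|$.
\end{proof}

\begin{lem}\label{L:switch}
Switching $\bullet$ with an integer $a$ does not change the maximum number of
pairwise disjoint chains.
\end{lem}

\begin{proof}
Let $a<\bullet$ in $T$, and let $T'$ be the result of the switch. Rotating by
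$180$ degrees and reversing the alphabet takes chains to chains and exchanges
the roles of $T$ and $T'$. So it is enough to show that the number does not
decrease. We show that the greedy chains of $T$ are chains of $T'$.

The only integer a column can lose is $a$. Suppose column $p$ loses it. Then
column $p$ of $T$ has no bullet, since a bullet there would lie directly below
$a$ and would turn into $a$. So there is a bullet directly to the right of
this $a$. Every integer greater than $a$ in column $p+1$ lies below that
bullet. Its left neighbor therefore exists and is an integer greater than $a$.

Now compute $D_p=C_p\tl D_{p+1}$. By induction, each element of $D_{p+1}$
greater than $a$ finds its left neighbor still available, and picks that entry
or a larger one. The other elements of $D_{p+1}$ can only pick integers less
than $a$. Hence $a\notin D_p$, and no greedy chain uses the lost entry.
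\end{proof}

\begin{proof}[Proof of Proposition \ref{P:left key}]
Replacing $P$ by $P_{\le j}$, we may assume $j=m$. By (S3), Lemma
\ref{L:switch} applies to the subtableau of entries $\ge t$ for every $t$. So
by Lemma \ref{L:chains}, the set $D_1$ is unchanged by slides within the
columns $1,\dotsc,m$. In $\JSE(P)$, every row that meets the first column is a
chain. So $D_1$ is the whole first column of $\JSE(P)$, which is $K_-(P)_m$.
\end{proof}

\begin{rem}\label{R:size}
The set $K_-(P)_j$ has as many elements as column $j$ of $P$. Indeed the rows
of $P_{\le j}$ that reach column $j$ are disjoint chains, and no larger family
exists.
\end{rem}

\section{From increasing to decreasing tableaux}\label{S:decreasing}

In this section we prove Proposition \ref{P:flat} for the map
$P^\flat=\JSE(P)^*$. This map, and the idea of comparing keys inside a band of
rows, are taken from \cite[\S2 and \S5]{SY}.

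For an increasing skew tableau $X$, let $\delta_t(X)$ be the length of the
longest strictly decreasing subsequence of $\word(X)$ with letters $\le t$. By
(S3) and Theorem \ref{T:invariants}, slides preserve $\delta_t$.

\begin{lem}\label{L:full column}
If column $c$ meets every row of $X$, then $\delta_t(X)=\delta_t(X_{\le c})$.
\end{lem}

\begin{proof}
The boxes of a strictly decreasing subsequence move strictly up and weakly to
the right. Push those beyond column $c$ along their rows into column $c$. This
lowers their entries, and the entries of column $c$ decrease upward. So we
obtain a strictly decreasing subsequence of $\word(X_{\le c})$ of the same
length, still with letters $\le t$.
\end{proof}

\begin{lem}\label{L:antirectify}
Let $P\in\Inc_\la$ have $m\ge1$ columns, and let $Q=\JSE(P)$.
\begin{enumerate}
\item $Q$ has shape $\la^*$, and the boxes vacated by each slide in its
computation depend only on $\la$.
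\item $\delta_t(Q_{\le m+1-j})=|K_-(P)_j\cap[t]|$ for $1\le j\le m$ and all
$t$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let
$h_1\ge\dotsm\ge h_m$ be the column heights of $\la$, and put $d=h_1-h_m$. The
slides into the first $m-1$ columns turn $P$ into the tableau $T$ formed by
$Q'=\JSE(P_{\le m-1})$ and the last column of $P$. There remain $d$ slides,
all into column $m$.

(1) It suffices to show that the $i$-th remaining slide vacates exactly the
leftmost box of row $i$ of $T$. Use a new letter $b_i$ as the bullet of this
slide, with $b_1<\dotsm<b_d$, and do not erase it. These letters start as a
single column and end as an increasing skew tableau $U$, in which every $b_i$
occurs.

Switches of disjoint pairs of letters commute. So we obtain the same $U$ by
moving the integers one at a time, largest first, past all the $b_i$ (compare
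\cite[Theorem 3.1]{TY}). Each such move is the inverse of a slide of the
tableau of $b_i$'s. By Theorem \ref{T:invariants}, $\word(U)$ has no strictly
increasing subsequence of length two. Hence $U$ has at most one box in each
row, and its entries weakly increase from top to bottom.

By Remark \ref{R:size} the first column of $Q$ has $h_m$ boxes, so $Q$ fills
the bottom $h_m$ rows of the rectangle. Thus $U$ lies in the top $d$ rows. As
all $d$ letters occur, $b_i$ occurs exactly once, in row $i$. It is leftmost
in that row because it is now smaller than every integer.

(2) For $j=m$ this is the definition of $K_-(P)_m$. Let $j<m$ and put
$c=m-j$. By induction it suffices to show that
$\delta_t(Q'_{\le c})=\delta_t(Q_{\le c+1})$. By (1), column $c$ of $Q'$ and
column $c+1$ of $Q$ both occupy exactly the bottom $h_j$ rows.

Perform the first $h_1-h_j$ of the $d$ remaining slides, and let $X$ consist
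of the bottom $h_j$ rows of the result. These slides vacate boxes to the right
of column $c$, so $X_{\le c}=Q'_{\le c}$ by (S2). The later slides vacate
boxes in the bottom $h_j$ rows, so by (S2) they take place within these rows.
They are therefore slides of $X$, and they turn it into the tableau $Y$ formed
by the bottom $h_j$ rows of $Q$. We have $Y_{\le c+1}=Q_{\le c+1}$. Two uses
of Lemma \ref{L:full column} give
\[
\delta_t(Q'_{\le c})=\delta_t(X)=\delta_t(Y)=\delta_t(Q_{\le c+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flat}]
The case $\la=\emptyset$ is trivial. Otherwise fix a positive integer $M$. By
Lemma \ref{L:antirectify}(1) and (S1), $\JSE$ is an injection from increasing
tableaux of shape $\la$ to those of shape $\la^*$, both with entries in $[M]$.
These finite sets have the same size, by rotating and replacing each entry $a$
by $M+1-a$. So $\JSE$ is a bijection between them for every $M$, and
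$P\mapsto P^\flat$ is a bijection $\Inc_\la\to\Dec_\la$.

Rotation reverses words, so $\word(P^\flat)\Hequiv\rev(\word(P))$ by Theorem
\ref{T:invariants}. With $Q=\JSE(P)$ and $m=\la_1$, the tableau
$(P^\flat)_{\ge j}$ is the rotation of $Q_{\le m+1-j}$. By \eqref{E:right key}
and Lemma \ref{L:antirectify}(2),
\[
|K_+(P^\flat)_j\cap[t]|=\delta_t(Q_{\le m+1-j})=|K_-(P)_j\cap[t]|
\]
for all $j$ and $t$. Hence $K_+(P^\flat)=K_-(P)$.
\end{proof}

\begin{ex}
Rotating the result of Example \ref{X:slide} gives
$P^\flat=\ytableaushort{431,21}$\,. The words $24131$, $131$ and $1$ yield the
columns $\{1,3\}$, $\{1,3\}$ and $\{1\}$ of $K_+(P^\flat)$, which agree with
those of $K_-(P)$.
\end{ex}

\end{document}
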